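\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Existence of invariant regular bases]{On the existence of invariant regular bases for actions on totally disconnected spaces}
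\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $G$ act on a totally disconnected space $\Om$. The $K$-theory formula of Cuntz, Echterhoff and Li assumes that the compact open subsets of $\Om$ have a $G$-invariant regular basis, and these authors asked for an intrinsic characterization of the actions which admit one. We show that for every infinite $G$ these actions form a complete analytic set, so that no Borel characterization exists. For finite $G$ every action admits such a basis. For an irreducible shift of finite type of period $d$ there is an exact criterion: a basis exists if and only if the $d$-th power of the shift has a fixed point. For torsion-free $G$ we show that the formula needs only a permutation basis of the module $C_c(\Om,\ZZ)$, and that this module does not decide whether a regular basis exists.
\end{abstract}

\maketitle

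\section{Introduction}

A regular basis for a totally disconnected space $\Om$ is a family $\cV$ of compact open sets which is closed under non-empty intersections, generates all compact open sets, and contains no member that is a finite union of smaller members. Suppose that a group $G$ acts on $\Om$ and permutes such a family. Cuntz, Echterhoff and Li proved in \cite[Corollary 3.14]{CEL} that then
\begin{equation}\label{eq-formula}
K_*\big((A\otimes C_0(\Om))\rtimes_r G\big)\cong\bigoplus_{[V]\in G\backslash\cV}K_*(A\rtimes_r G_V)
\end{equation}
for every separable $G$-algebra $A$, provided that $G$ satisfies the Baum-Connes conjecture for the coefficients involved. Here $G_V$ is the stabilizer of $V$. This formula underlies the computation of $K$-theory for many semigroup C*-algebras \cite{CEL1,CEL}. It has since been extended to partial actions \cite{Li} and to ample groupoids \cite{LM}.

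A regular basis always exists, but an invariant one need not. The counterexamples in \cite{CEL} are detected by $K$-theory, and Question 3.21 of that paper asks whether the existence of an invariant regular basis can be characterized intrinsically in terms of the dynamical system. Later work has gone around the difficulty, by resolving a given system by systems which do have such a basis \cite{LN1,LN2,LM}. There is also a reformulation: an invariant regular basis exists precisely when $\Om$ is the spectrum of a semilattice on which $G$ acts \cite{LN1}. This replaces the search for one auxiliary structure by the search for another. We know of no earlier answer to the question.

In this paper we answer it. Call a $G$-space \emph{regular} if it has an invariant regular basis. Our main result (Theorem \ref{thm-main} and Corollary \ref{cor-analytic}) is the following.

\begin{itemize}
\item[(A)] For every countably infinite group $G$, the regular actions of $G$ on the Cantor set form a complete analytic set. In particular this set is neither Borel nor coanalytic.
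\end{itemize}

\noindent Any condition that can be written with countably many quantifiers over clopen sets and group elements is Borel. Statement (A) rules out every criterion of this kind. It shows that a quantifier over an infinite auxiliary object, as in the definition, cannot be avoided. Finite groups are the only exception, since all their actions are regular (Proposition \ref{prop-finite}).

The question thus has to be asked for particular classes of systems. For the basic class of symbolic dynamics we obtain a complete answer (Theorem \ref{thm-sft}).

\begin{itemize}
\item[(B)] An irreducible shift of finite type $(X,\sigma)$ of period $d$ is regular if and only if $\sigma^d$ has a fixed point.
\end{itemize}

\noindent The substance of (B) is that every mixing shift of finite type with a fixed point carries a continuous shift-invariant semilattice operation. Such a shift is known to be a retract of a full shift \cite{Maass,PS}, but a retraction does not transport an associative operation. Subshifts with lattice operations were studied by Salo and T\"orm\"a \cite{ST}. Over $\ZZ^2$, regularity of a shift of finite type is undecidable (Corollary \ref{cor-undecidable}).

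Finally we compare regularity with its $K$-theoretic purpose. For torsion-free $G$, the equivariant $KK$-class on which \eqref{eq-formula} rests exists exactly when $C_c(\Om,\ZZ)$ is a permutation module (Proposition \ref{prop-perm}). The systems used for (A) all have the same module, which is a permutation module. They therefore all satisfy the same $K$-theory formula, whether they are regular or not.

Our results concern only the first of the two hypotheses behind \eqref{eq-formula}. They do not weaken the Baum-Connes hypothesis. In particular they do not settle the harder problem of the matrix semigroups $M_n^\times(R)$ for $n\geq 3$, which is left open in \cite[\S 5]{CEL}.

We recall the relation between regular bases and semilattices in \S\ref{sec-prel}, where we also treat finite groups. Permutation modules are discussed in \S\ref{sec-K}. In \S\ref{sec-analytic} we prove (A) by a reduction from Hurewicz's theorem on uncountable compact sets. The idea of forcing properties of an operation through the relations it must preserve is borrowed from the theory of constraint satisfaction, see \cite{FV}. The proof of (B) is in \S\ref{sec-sft}. It uses marker words and an entropy gap in the manner of Krieger \cite{Kr}.

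\section{Preliminaries on regular bases and semilattices}\label{sec-prel}

Throughout, $G$ is a countable discrete group. A \emph{$G$-space} is a second countable totally disconnected locally compact Hausdorff space $\Om$ with an action of $G$. We write $\Om^+=\Om\cup\{\infty\}$ for the one-point compactification. The point $\infty$ is isolated if $\Om$ is compact.

\begin{definition}[{\cite[Definition 2.9]{CEL}}]
A family $\cV$ of non-empty compact open subsets of $\Om$ is a \emph{regular basis} if
\begin{itemize}
\item[(R1)] the intersection of two members is empty or a member;
\item[(R2)] every compact open set is obtained from members by finitely many intersections, unions and differences;
\item[(R3)] whenever $V=V_1\cup\dots\cup V_n$ with $V,V_1,\dots,V_n\in\cV$, we have $V=V_i$ for some $i$.
\end{itemize}
A $G$-space is \emph{regular} if it has a $G$-invariant regular basis.
\end{definition}

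For a regular basis $\cV$ the functions $1_V$, $V\in\cV$, form a basis of the abelian group $C_c(\Om,\ZZ)$, see \cite[Lemmas 2.2 and 2.8]{CEL}. Since a regular basis always exists \cite[Proposition 2.12]{CEL}, this group is free.

A \emph{meet operation} on a compact totally disconnected space $S$ is a continuous binary operation $\wedge$ which is associative, commutative and idempotent. We write $x\leq y$ if $x\wedge y=x$. A \emph{filter} is a non-empty subset $V$ such that $x\wedge y\in V$ if and only if $x,y\in V$. By compactness, every non-empty closed set which is closed under $\wedge$ has a least element. By a theorem of Numakura \cite{Num}, $(S,\wedge)$ is a projective limit of finite semilattices, so the clopen filters separate the points of $S$.

The next proposition is the equivariant form of the duality in \cite{HMS}, compare \cite{LN1}. We include the proof.

\begin{proposition}\label{prop-meet}
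A $G$-space $\Om$ is regular if and only if $\Om^+$ has a $G$-invariant meet operation with least element $\infty$. In that case the clopen filters which do not contain $\infty$ form an invariant regular basis.
\end{proposition}

\begin{proof}
Let $\cV$ be an invariant regular basis. By (R2), the map
$$j:\Om^+\to\{0,1\}^{\cV},\qquad j(x)=(1_V(x))_{V\in\cV},$$
is an equivariant embedding, and $j(\infty)=0$. It suffices to show that its image is closed under pointwise products. Let $\cV_0$ be the set of members containing two given points $x$ and $y$. If $\cV_0$ is empty, then $j(x)j(y)=j(\infty)$. Otherwise $\cV_0$ is closed under finite intersections. Consider the compact sets
$$V\setminus(W_1\cup\dots\cup W_n),\qquad V\in\cV_0,\quad W_i\in\cV\setminus\cV_0.$$
If one of them were empty, (R1) and (R3) would give $V\subseteq W_i$ for some $i$, and hence $W_i\in\cV_0$. So these sets have the finite intersection property. A common point $z$ satisfies $j(z)=j(x)j(y)$.

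Conversely, let $\wedge$ be as stated and let $\cV$ be the family of clopen filters not containing $\infty$. It is invariant and satisfies (R1). It separates the points of $\Om^+$, because a filter containing $\infty$ is the whole space. So (R2) follows from the Stone-Weierstrass theorem and \cite[Lemma 2.2]{CEL}. If $V=V_1\cup\dots\cup V_n$, then the least element of $V$ lies in some $V_i$, and hence $V\subseteq V_i$. This proves (R3).
\end{proof}

In particular a compact $G$-space with an invariant meet operation is regular, since we may adjoin $\infty$ as a new least element.

\begin{lemma}\label{lem-orbit}
In a regular $G$-space, every non-empty invariant compact open set $U$ contains a finite orbit.
\end{lemma}

\begin{proof}
Let $\cV$ be the basis of filters from Proposition \ref{prop-meet} and write $1_U=\sum_V n_V1_V$. The finite set $\{V:n_V\neq0\}$ is non-empty and invariant. Let $V$ be maximal in this set, with least element $v$. A filter containing $v$ contains $V$, so $1_U(v)=n_V\neq0$. Thus $v\in U$. The orbit of $v$ is finite, because $gv$ is the least element of $gV$.
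\end{proof}

\begin{proposition}\label{prop-finite}
If $G$ is finite, then every $G$-space is regular.
\end{proposition}

\begin{proof}
The space is a disjoint union of invariant compact open sets, so we may assume that it is compact. Fix a metric. By a \emph{marked partition} we mean a finite invariant clopen partition together with an equivariant choice of a point $b_U$ in each atom $U$. We claim that for $\varepsilon>0$ and a finite invariant set $B$ there is a marked partition of mesh less than $\varepsilon$ in which all points of $B$ are marked.

Every point $x$ has arbitrarily small $G_x$-invariant clopen neighbourhoods $N_x$ such that $gN_x\cap N_x=\emptyset$ for $g\notin G_x$. We always take them so small that their translates have diameter less than $\varepsilon$. Using disjoint neighbourhoods of this kind around the points of $B$ as atoms, and passing to the complement, we reduce to the case $B=\emptyset$.

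Now use induction on the largest order $m$ of a stabilizer. The set $\Om_m=\{x:|G_x|=m\}$ is closed. Cover it by $GN_{x_1},\dots,GN_{x_r}$ with $x_j\in\Om_m$, and put $U_j=N_{x_j}\setminus\bigcup_{i<j}GN_{x_i}$. If $U_j$ meets $\Om_m$, choose $b_j\in U_j\cap\Om_m$. Its stabilizer is contained in $G_{x_j}$ and has order $m$. It therefore equals $G_{x_j}$, which is the stabilizer of $U_j$. Take the translates of these $U_j$ as atoms, marked by the translates of the $b_j$. What remains is an invariant compact open set with smaller stabilizers, and the claim follows.

We obtain marked partitions $\cP_1,\cP_2,\dots$, each refining the preceding one, with mesh tending to $0$ and with sets of marked points $\emptyset=B_0\subseteq B_1\subseteq B_2\subseteq\cdots$. Let
$$\cV=\bigcup_{n\geq1}\{U\in\cP_n: b_U\notin B_{n-1}\}.$$
This family is invariant, and any two members are nested or disjoint. Among the atoms of $\cP_{n+1}$ inside an atom of $\cP_n$, exactly one has its marked point in $B_n$. By induction $\cV$ generates all atoms, which gives (R2). If $U\in\cP_n$ is a member of $\cV$, then every atom of a later partition which contains $b_U$ is marked by $b_U$. So $b_U$ lies in no smaller member, which gives (R3).
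\end{proof}

\section{The $K$-theory formula and permutation modules}\label{sec-K}

If $\Om$ is regular, then $C_c(\Om,\ZZ)$ is a \emph{permutation module}, that is, it has a $\ZZ$-basis which is permuted by $G$. For torsion-free groups, this is all that the argument of \cite{CEL} needs.

\begin{proposition}\label{prop-perm}
Let $\Om$ be a $G$-space and $I$ a countable $G$-set. The following are equivalent:
\begin{enumerate}
\item $C_c(\Om,\ZZ)\cong\ZZ[I]$ as $G$-modules.
\item There is a class $x\in KK^G(C_0(I),C_0(\Om))$ which becomes a $KK$-equivalence when the action is forgotten.
\end{enumerate}
Suppose that these conditions hold, that $G$ is torsion-free, and that $A$ is a separable $G$-algebra such that $G$ satisfies the Baum-Connes conjecture for $A\otimes C_0(I)$ and $A\otimes C_0(\Om)$. Then
$$K_*\big((A\otimes C_0(\Om))\rtimes_r G\big)\cong\bigoplus_{[i]\in G\backslash I}K_*(A\rtimes_r G_i).$$
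\end{proposition}

\begin{proof}
A class as in (2) induces an equivariant isomorphism from $K_0(C_0(I))=\ZZ[I]$ onto $K_0(C_0(\Om))=C_c(\Om,\ZZ)$.

Conversely, let $(f_i)_{i\in I}$ be a basis with $g\cdot f_i=f_{gi}$. Consider the Hilbert $C_0(\Om)$-modules
$$\mathcal E^{\pm}=\bigoplus_{i\in I}\;\bigoplus_{n\geq1}C\big(\{\omega\in\Om:\pm f_i(\omega)\geq n\}\big).$$
The group acts by translating functions and permuting the index $i$. Let $\delta_i\in C_0(I)$ act as the projection onto the summands with index $i$. Only finitely many of these summands are non-zero, and each is given by a compact open set, so this projection is compact. With the zero operator we obtain a class $x\in KK^G(C_0(I),C_0(\Om))$ which sends $[\delta_i]$ to $f_i$. Both algebras are AF. By the universal coefficient theorem \cite{RS}, $x$ is a non-equivariant $KK$-equivalence.

It follows that $[\id_A]\otimes x$ induces an isomorphism in $K$-theory. If $G$ is torsion-free, its only compact subgroup is trivial. Under the Baum-Connes assumptions, \cite[Proposition 3.3]{CEL} then shows that the descent of $[\id_A]\otimes x$ induces an isomorphism between the $K$-theory groups of the reduced crossed products. Finally, $(A\otimes C_0(I))\rtimes_rG$ is Morita equivalent to $\bigoplus_{[i]}A\rtimes_rG_i$ by Green's imprimitivity theorem.
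\end{proof}

\section{Regularity is not a Borel property}\label{sec-analytic}

Let $\Delta\subseteq[0,1]$ be the middle-thirds Cantor set. We denote by $\cK(\Delta)$ the space of its non-empty closed subsets, and by $\cS_G$ the space of non-empty closed subsets of $\Delta^G$ which are invariant under the shift $(g\omega)(h)=\omega(g^{-1}h)$. Both are compact metrizable in the Vietoris topology. Every non-empty compact $G$-space is conjugate to an element of $\cS_G$.

\begin{theorem}\label{thm-main}
Let $G$ be a countably infinite group. There is a Borel map $Z\mapsto\Om_Z$ from $\cK(\Delta)$ to $\cS_G$ such that every $\Om_Z$ is a Cantor set and the following hold:
\begin{enumerate}
\item $\Om_Z$ is regular if and only if $Z$ is uncountable.
\item If $G$ is torsion-free, then $C(\Om_Z,\ZZ)\cong\ZZ\oplus\bigoplus_{\NN}\ZZ[G]$ for every $Z$.
\end{enumerate}
\end{theorem}

The proof has two steps. We first build a compact space with six self-maps which has a compatible meet operation exactly when $Z$ is uncountable. We then encode these maps in an action of $G$.

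\subsection{A space with six self-maps}

For $Z\in\cK(\Delta)$ put
$$E(Z)=\{(a,b)\in Z\times Z: a\leq b\text{ and there is no }z\in Z\text{ with }a<z<b\}.$$
This set consists of the diagonal and of the pairs of endpoints of the gaps of $Z$. It is closed, and it is totally ordered by the coordinatewise order. Hence $\min$ is a meet operation on $E(Z)$.

Let $Y_Z$ be the disjoint union of three \emph{sheets},
$$Y_Z=\big(E(Z)\times\{+\}\big)\sqcup\big(E(Z)\times\{-\}\big)\sqcup\big(E(\Delta)\times\{\circ\}\big).$$
Put $l_\pm=\min Z$, $r_\pm=\max Z$, $l_\circ=0$ and $r_\circ=1$. Let $\epsilon\mapsto\bar\epsilon$ exchange $+$ and $-$ and fix $\circ$. We define continuous self-maps of $Y_Z$ by
\begin{align*}
f_1(a,b,\epsilon)&=(a,a,\epsilon), & f_2(a,b,\epsilon)&=(b,b,\epsilon), & f_3(a,b,\epsilon)&=(a,b,\bar\epsilon),\\
f_4(a,b,\epsilon)&=(l_\epsilon,l_\epsilon,\epsilon), & f_5(a,b,\epsilon)&=(r_\epsilon,r_\epsilon,\epsilon), & f_6(a,b,\epsilon)&=(0,0,\circ).
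\end{align*}
A binary operation $\wedge$ on $Y_Z$ is \emph{compatible} if $f_\nu(y\wedge y')=f_\nu(y)\wedge f_\nu(y')$ for all $y,y'$ and all $\nu$.

\begin{lemma}\label{lem-gadget}
If $Z$ is uncountable, then $Y_Z$ has a compatible meet operation. If $Y_Z$ has a compatible continuous commutative operation, then $Z$ is uncountable.
\end{lemma}

\begin{proof}
An uncountable closed subset of $\Delta$ has two condensation points. Cutting between them at a point outside $\Delta$ splits it into two uncountable closed sets, one to the left of the other. Suppose that $Z$ is uncountable and iterate this splitting. Sending a point to its sequence of left and right choices gives a continuous non-decreasing surjection $\varphi:Z\to\{0,1\}^{\NN}\cong\Delta$. As $\varphi$ is non-decreasing and onto, $\varphi\times\varphi$ maps $E(Z)$ into $E(\Delta)$, and $\varphi(\min Z)=0$, $\varphi(\max Z)=1$.

Define a retraction $\Phi$ of $Y_Z$ onto the sheet $\circ$ by $\Phi(a,b,\pm)=(\varphi(a),\varphi(b),\circ)$, and put
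$$y\wedge y'=\begin{cases}\min(y,y')&\text{if $y$ and $y'$ lie in the same sheet,}\\ \min(\Phi y,\Phi y')&\text{otherwise.}\end{cases}$$
This operation is continuous, commutative and idempotent. Since $\Phi$ preserves $\min$ on each sheet, both bracketings of three elements which do not all lie in one sheet give the minimum of their images under $\Phi$. So $\wedge$ is associative. Each of $f_1,\dots,f_5$ permutes the sheets, preserves $\min$ on each sheet and commutes with $\Phi$. The map $f_6$ is constant. Hence $\wedge$ is compatible.

Conversely, let $\wedge$ be compatible, continuous and commutative. For $(a,b)\in E(Z)$ put
$$F(a,b)=(a,b,+)\wedge(a,b,-).$$
By commutativity this point is fixed by $f_3$, so it lies in the sheet $\circ$. The point $F(a,a)$ is also fixed by $f_1$. Thus $F(a,a)=(\varphi(a),\varphi(a),\circ)$ for a continuous map $\varphi:Z\to\Delta$. Applying $f_1$ and $f_2$ gives $F(a,b)=(\varphi(a),\varphi(b),\circ)$, so $\varphi\times\varphi$ maps $E(Z)$ into $E(\Delta)$. Applying $f_4$ and $f_5$ gives $\varphi(\min Z)=0$ and $\varphi(\max Z)=1$.

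Let $c:\Delta\to[0,1]$ be the Cantor function. Then $c\circ\varphi$ takes the same value at the two endpoints of each gap of $Z$. Extending it by constants over the gaps gives a continuous function on $[\min Z,\max Z]$ with the same range. This range contains $0$ and $1$, and hence all of $[0,1]$. So $Z$ is uncountable.
\end{proof}

\subsection{Encoding the maps in an action}

Let $\cY$ be the one-point compactification of $Y_Z\times\NN$, with point at infinity $*$. We call the sets $Y_Z\times\{n\}$ its \emph{fibres}. Extend each $f_\nu$ to a continuous self-map of $\cY$ by $f_\nu(y,n)=(f_\nu(y),n)$ and $f_\nu(*)=*$.

Our alphabet is the compact space
$$\Sigma=\{\square\}\sqcup\big(\cY\times\{0,1,\dots,7\}\big).$$
The letter $\square$ is the \emph{blank}, and $(y,j)$ is a letter of \emph{sort} $j$. A \emph{link} is a set of two letters of one of the forms
\begin{equation}\label{eq-links}
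\{(y,7),(y,j)\}\quad(0\leq j\leq6),\qquad \{(y,0),(f_\nu(y),\nu)\}\quad(1\leq\nu\leq6),
\end{equation}
where $y\in\cY$. There are thirteen types of links, and the type of a link is determined by its two sorts. Every letter other than $\square$ belongs to a link. We put
$$\Om_Z=\bigcup_{P\text{ a link}}\big(P\cup\{\square\}\big)^G\subseteq\Sigma^G.$$
The links are parametrized continuously by a compact space, so $\Om_Z$ is compact. It is invariant. It is a union of full shifts on three letters and $G$ is infinite, so $\Om_Z$ is a Cantor set.

\begin{lemma}\label{lem-encode}
The $G$-space $\Om_Z$ is regular if and only if $Z$ is uncountable.
\end{lemma}

\begin{proof}
Suppose that $Z$ is uncountable and take a compatible meet operation on $Y_Z$. Use it on each fibre of $\cY$, and let all other meets in $\cY$ be $*$. This is a meet operation on $\cY$ which is preserved by all $f_\nu$. Use it on each sort of $\Sigma$, and let all other meets in $\Sigma$ be $\square$.

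Let $P$ and $P'$ be links. If they have the same type, then the meets of their letters of equal sort form a link of that type. If they have different types, then they have at most one sort in common. In both cases there is a link $P''$ with
$$(P\cup\{\square\})\wedge(P'\cup\{\square\})\subseteq P''\cup\{\square\}.$$
So $\Om_Z$ is closed under the coordinatewise meet operation of $\Sigma^G$, and hence is regular.

Conversely, suppose that $\Om_Z^+$ has an invariant meet operation. The fixed points of $G$ in $\Om_Z^+$ are $\infty$ and the constant configurations, which we identify with the letters. The meet of two fixed points is fixed, so we obtain a meet operation on $\Sigma\cup\{\infty\}$. We have $(*,j)\wedge(*,j)=(*,j)$ for every $j$, and the sorts are open. By continuity there is therefore a fibre $Y=Y_Z\times\{n\}$ such that
$$(y,j)\wedge(y',j)=(y\wedge_jy',\,j)\qquad(y,y'\in Y,\ 0\leq j\leq7)$$
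for certain maps $\wedge_j:Y\times Y\to\cY$.

Since $G$ is infinite, we can choose pairwise disjoint left translates of any sequence of finite sets. Hence there is a set $D\subseteq G$ such that both $D$ and $G\setminus D$ contain a left translate of every finite set. Consider one type of link, written as $\{(y,i),(f(y),j)\}$ with $f$ either the identity or one of the $f_\nu$. For $y\in Y$ let $\omega_y\in\Om_Z$ be equal to $(y,i)$ on $D$ and to $(f(y),j)$ outside $D$. The orbit closure of the pair $(\omega_y,\omega_{y'})$ contains the two pairs of constant configurations
$$\big((y,i),(y',i)\big)\qquad\text{and}\qquad\big((f(y),j),(f(y'),j)\big).$$
So the orbit closure of $\omega_y\wedge\omega_{y'}$ contains the constant configurations $(y\wedge_iy',i)$ and $(f(y)\wedge_jf(y'),j)$. In particular $\omega_y\wedge\omega_{y'}\neq\infty$. This point thus lies in a closed invariant set $(P\cup\{\square\})^G$, and the two letters just found must form the link $P$. Their sorts determine the type of $P$, and we conclude that
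$$f(y\wedge_iy')=f(y)\wedge_jf(y')\qquad(y,y'\in Y).$$

The first family in \eqref{eq-links} now shows that all the maps $\wedge_j$ coincide. Call this map $\wedge$. The second family shows that $f_\nu(y\wedge y')=f_\nu(y)\wedge f_\nu(y')$ for all $\nu$. Since $f_6$ is constant on $Y$ and $\wedge$ is idempotent, we get $f_6(y\wedge y')=f_6(y)\in Y$. This forces $y\wedge y'\in Y$. Hence $\wedge$ is a compatible continuous commutative operation on $Y\cong Y_Z$, and $Z$ is uncountable by Lemma \ref{lem-gadget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Statement (1) is Lemma \ref{lem-encode}. We next check the dependence on $Z$. If we replace both $E(Z)$ and $E(\Delta)$ by $\Delta^2$ in the definition of $\Sigma$, we obtain a compact metrizable totally disconnected space which contains the alphabets for all $Z$. Fix an embedding of this space in $\Delta$, so that $\Om_Z\in\cS_G$.

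The set $\{(Z,a,b):(a,b)\in E(Z)\}$ is closed in $\cK(\Delta)\times\Delta^2$. The functions $\min Z$ and $\max Z$ are continuous, so $f_\nu(y)$ is jointly continuous in $Z$ and $y$. It follows that $\{(Z,\omega):\omega\in\Om_Z\}$ is compact. Hence $\{Z:\Om_Z\subseteq U\}$ is open for every open $U\subseteq\Delta^G$. The sets $\{X:X\subseteq U\}$ generate the Borel structure of $\cS_G$, so the map $Z\mapsto\Om_Z$ is Borel.

To prove (2), let $S\subseteq G$ be finite. Let $\Om(S)$ be the compact set of those restrictions $\omega|_S$, $\omega\in\Om_Z$, which contain no blank. For $S=\emptyset$ this is a point. For $h\in C(\Om(S),\ZZ)$ put $\tilde h(\omega)=h(\omega|_S)$ if $\omega|_S$ contains no blank, and $\tilde h(\omega)=0$ otherwise. This defines an equivariant homomorphism
\begin{equation}\label{eq-moebius}
\bigoplus_{S\subseteq G\text{ finite}}C(\Om(S),\ZZ)\longrightarrow C(\Om_Z,\ZZ).
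\end{equation}
Replacing letters by blanks preserves $\Om_Z$. So for a finite set $F$, the space of all restrictions $\omega|_F$ is the disjoint union of clopen copies of the spaces $\Om(S)$, $S\subseteq F$. For $h\in C(\Om(S),\ZZ)$, the function $\tilde h$ equals $h$ on the copy of $\Om(S)$, and it vanishes on the copy of $\Om(S')$ unless $S\subseteq S'$. By this triangularity, \eqref{eq-moebius} maps the summands with $S\subseteq F$ isomorphically onto the functions which depend only on $\omega|_F$. Every continuous integer-valued function is of this kind for some $F$, so \eqref{eq-moebius} is an isomorphism.

A torsion-free group acts freely on its non-empty finite subsets, and there are infinitely many orbits. Each $C(\Om(S),\ZZ)$ is a non-zero countable free abelian group. This proves (2).
\end{proof}

\begin{corollary}\label{cor-analytic}
Let $G$ be a countably infinite group. The set of regular elements of $\cS_G$ is analytic, and every analytic subset of a Polish space is its preimage under a Borel map. The same holds for the set of regular elements which are Cantor sets. Neither set is coanalytic, and in particular neither is Borel.
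\end{corollary}

\begin{proof}
An element $X\in\cS_G$ is regular if and only if there is a sequence of clopen subsets of $\Delta^G$ whose non-empty intersections with $X$ form an invariant regular basis. There are only countably many clopen sets. Invariance and (R1)--(R3) are expressed by countable Boolean combinations of conditions on the terms of the sequence and conditions of the form $X\cap U=\emptyset$ with $U$ clopen. So the regular elements form the projection of a Borel set. Being a Cantor set is a Borel condition.

By Hurewicz's theorem \cite[Theorem 27.5]{Kec}, the uncountable sets form a complete analytic subset of $\cK(\Delta)$. The remaining assertions thus follow from Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
Let $G\neq\{e\}$ be torsion-free and satisfy the Baum-Connes conjecture with coefficients. Proposition \ref{prop-perm} and Theorem \ref{thm-main} give
$$K_*\big((A\otimes C(\Om_Z))\rtimes_rG\big)\cong K_*(A\rtimes_rG)\oplus\bigoplus_{\NN}K_*(A)$$
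for every $Z$ and every separable $G$-algebra $A$. This is also what \eqref{eq-formula} gives for the regular system $\{0,1\}^G$. So for countable $Z$ the failure of regularity, unlike that in \cite[Examples 3.18 and 3.20]{CEL}, cannot be seen from these $K$-groups.
\end{remark}

\section{Shifts of finite type}\label{sec-sft}

The infinite alphabet in \S\ref{sec-analytic} is essential. On a subshift over a finite alphabet an invariant meet operation is a block map, so there are only countably many candidates. For irreducible shifts of finite type we can decide whether one of them works. Our terminology is that of \cite{LiMa}.

\begin{theorem}\label{thm-sft}
Let $(X,\sigma)$ be an irreducible shift of finite type of period $d$. Then the $\ZZ$-space $X$ is regular if and only if $\sigma^d$ has a fixed point. For the edge shift of an irreducible matrix $M_X$ this means that $\tr(M_X^d)\neq0$.
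\end{theorem}

The main step is the following.

\begin{proposition}\label{prop-mixing}
Every mixing shift of finite type with a fixed point has a shift-invariant meet operation.
\end{proposition}

The idea is to cut a path at its visits to the fixed point, and to let the meet of two paths keep the excursions which they have in common. This operation is not continuous, because excursions can be arbitrarily long. We therefore also admit pieces of long excursions, and we encode their loose ends by words made of short excursions. In the following three subsections $X$ is as in the proposition and has more than one point.

\subsection{Code words}

Write $X$ as the edge shift of a finite strongly connected graph $\Gamma$. The fixed point is given by an edge $0$ from a vertex $v$ to itself. A \emph{loop} is a path from $v$ to $v$, different from $0$, which does not visit $v$ in between. We write $|\ell|$ for the length of a path $\ell$.

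We may assume that there are two loops of consecutive lengths, and that the graph $\Gamma-v$ obtained by deleting $v$ contains a cycle. Indeed, choose a loop $w$. Pass to the graph whose vertices and edges are the paths of length two and three, with the vertex $00$ and the edge $000$ in place of $v$ and $0$. The words $00ww00$ and $00w0w00$ give loops of consecutive lengths, and the periodic path $\cdots www\cdots$ avoids the vertex $00$.

For each vertex $s\neq v$ fix a shortest path $\pi_s$ from $v$ to $s$ and a shortest path $\pi'_s$ from $s$ to $v$. Let $t$ be the largest of their lengths.

\begin{lemma}\label{lem-code}
There are a finite set $\cL$ of loops, two different loops $a_L,a_R\notin\cL$ and an integer $K\geq1$ with the following property. To each path $w$ of length $K$ in $\Gamma-v$, say from $s'$ to $s$, one can assign concatenations $u(w)$ and $u'(w)$ of loops from $\cL$, in such a way that the maps $u$ and $u'$ are injective and the paths
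$$L(w)=a_L\,u(w)\,\pi_s\qquad\text{and}\qquad R(w)=\pi'_{s'}\,u'(w)\,a_R$$
have length $K$.
\end{lemma}

\begin{proof}
Let $\lambda\geq1$ be the spectral radius of the adjacency matrix of $\Gamma-v$, and let $p_n$ be the number of paths of length $n$ in $\Gamma-v$. Then $p_n\geq\lambda^n$ and $p_n^{1/n}\to\lambda$. Attaching the chosen shortest paths at both ends turns a path of length $n$ in $\Gamma-v$ into a loop of length between $n$ and $n+2t$. For fixed $n$, each loop arises from at most $t$ paths. Hence
$$\sum_{n\leq|\ell|\leq n+2t}\lambda^{-|\ell|}\geq\frac{\lambda^{-2t}}{t}$$
for every $n$, where $\ell$ runs over loops. So the sum of $\lambda^{-|\ell|}$ over all loops diverges.

Choose a finite set $\cL$ which contains two loops of consecutive lengths and satisfies $\sum_{\ell\in\cL}\lambda^{-|\ell|}>1$. There is $\beta>\lambda$ with $\sum_{\ell\in\cL}\beta^{-|\ell|}=1$. Let $q_n$ be the number of concatenations of loops from $\cL$ of total length $n$. By the renewal theorem, $q_n\beta^{-n}$ converges to a positive limit. Choose any two different loops $a_L,a_R\notin\cL$. For large $K$ we have $q_{K-j}\geq p_K$ for all $0\leq j\leq t+\max(|a_L|,|a_R|)$. We can then choose the words $u(w)$, and likewise the words $u'(w)$, one after another without repetition.
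\end{proof}

Fix these data. Fix also an integer $M>2t$ which exceeds the length of every loop in $\cL\cup\{a_L,a_R\}$.

\subsection{A semilattice of families of segments}

A \emph{segment} is a finite or infinite path in $\Gamma$, indexed by a non-empty interval of $\ZZ$, which does not use the edge $0$ and has no interior vertex equal to $v$. A finite end of a segment is \emph{closed} if it lies at $v$, and \emph{open} otherwise. One segment is \emph{contained} in another if it is a restriction of it. Note that a segment cannot be extended beyond a closed end.

Remove $K$ edges at each open end of a segment. If at least one edge is left, the remaining part is the \emph{core}, and each removed part is a path in $\Gamma-v$. Attaching $\pi_s$ or $\pi'_s$ to the core, at the ends where edges were removed, gives the \emph{completion}. This is a segment without open ends. A segment is \emph{long} if it has a core and its completion has length at least $M$. It is \emph{admissible} if it is long or a loop. Every segment of length at least $M+2K$ is long.

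\begin{lemma}\label{lem-monotone}
A segment which contains a long segment is long. A segment which contains an admissible segment is admissible.
\end{lemma}

\begin{proof}
Let $\alpha$ be long and contained in $\alpha'$. We may assume that $\alpha'$ is finite. The core of $\alpha'$ contains the core of $\alpha$. So the completion of $\alpha'$ is a path from $v$ to $v$ which contains the core of $\alpha$. The completion of $\alpha$ is a shortest path of this kind, and hence $\alpha'$ is long. The second assertion follows because a loop is contained in no other segment.
\end{proof}

A \emph{family} is a set of segments whose index intervals are pairwise disjoint. We record a family as a sequence which shows at each $i\in\ZZ$ the edge in position $i$, or a blank, together with a \emph{bond} if $i$ and $i+1$ belong to the same segment. In this way the set $\cF$ of all families is a subshift.

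Write $\phi\leq\psi$ if every segment of $\phi$ is contained in a segment of $\psi$. Any two families have an infimum. It is obtained by keeping the edges on which they agree, and keeping a bond if it is present in both and joins two kept edges. This is a shift-invariant meet operation on $\cF$.

Let $\cF_{\ad}$ be the subshift of families all of whose segments are admissible, and let $\iota:\cF\to\cF_{\ad}$ delete the inadmissible segments. These have bounded length, so $\iota$ is a block map. By Lemma \ref{lem-monotone}, $\iota(\phi)$ is the largest element of $\cF_{\ad}$ below $\phi$. Therefore $\iota(\phi\wedge\psi)$ is the infimum of $\phi,\psi\in\cF_{\ad}$ within $\cF_{\ad}$, and this defines a shift-invariant meet operation on $\cF_{\ad}$.

\begin{definition}
Let $\phi\in\cF_{\ad}$. A \emph{left cap} of $\phi$ is an occurrence of a word $L(w)=a_Lu(w)\pi_s$ in which the loops of $a_Lu(w)$ are segments of $\phi$, and $\pi_s$ is the initial part of a long segment of $\phi$. A \emph{right cap} is defined symmetrically, using $R(w)$. We denote by $\cF_0$ the set of $\phi\in\cF_{\ad}$ which have no caps.
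\end{definition}

A cap always sits at a closed end of a long segment.

\begin{lemma}\label{lem-F0}
The set $\cF_0$ is a subshift with a shift-invariant meet operation.
\end{lemma}

\begin{proof}
Whether there is a cap at a given position is decided in a bounded window, so $\cF_0$ is a subshift. Let $\phi\leq\psi$ in $\cF_{\ad}$. Every loop of $\phi$ is a segment of $\psi$. A long segment of $\phi$ with a closed end is contained in a long segment of $\psi$ with the same closed end. So every cap of $\phi$ is a cap of $\psi$. Hence $\cF_0$ is downward closed in $\cF_{\ad}$, and in particular closed under meets.
\end{proof}

\subsection{The conjugacy}

Cutting a point of $X$ at its visits to $v$, and discarding the edges $0$, identifies $X$ with the set of families without open ends. All these families are admissible, so we may speak of the caps of a point of $X$.

\begin{lemma}\label{lem-caps}
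In a point of $X$, each end of a long segment carries at most one cap, and caps at different ends occupy disjoint positions. Every long segment has an edge which belongs to no cap.
\end{lemma}

\begin{proof}
Suppose that a long segment carries a left cap $L(w)$. Reading the preceding loops backwards as far as the first $a_L$ recovers $u(w)$, and hence $w$. The same argument applies to right caps. A cap covers at most $t$ edges of its long segment. Since $M>2t$, the caps at the two ends of one segment are disjoint and do not cover it.

The loops in $a_Lu(w)$ and $u'(w)a_R$ are not long. So the only remaining possibility for an overlap is between the string $u'(w')a_R$ which follows one long segment and the string $a_Lu(w)$ which precedes the next. The second string cannot start before the first. If they overlapped, then $a_L$ would be one of the loops in $u'(w')a_R$. This is impossible, since $a_L\notin\cL\cup\{a_R\}$.
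\end{proof}

Define a block map $\Psi:\cF_{\ad}\to X$ as follows. At each open left end replace the outermost $K$ edges $w$ by $L(w)$. At each open right end replace the outermost $K$ edges $w$ by $R(w)$. Then fill the blanks with the edge $0$. Each long segment is thereby replaced by its completion, and each open end gives rise to a cap of $\Psi(\phi)$. We call these the \emph{new} caps.

\begin{lemma}\label{lem-new}
For $\phi\in\cF_{\ad}$, the caps of $\Psi(\phi)$ are exactly the new caps and the caps of $\phi$.
\end{lemma}

\begin{proof}
The long segments of $\Psi(\phi)$ are the completions of the long segments of $\phi$. Its other segments are loops of $\phi$ or loops in new caps. By Lemma \ref{lem-caps}, an end which comes from an open end carries only the new cap.

Now consider a closed end of a long segment $\alpha$ of $\phi$. The core of $\alpha$ has length at least $M-t>t$, so $\alpha$ and its completion agree in the first $t$ edges from this end. Thus a cap of $\phi$ at this end is a cap of $\Psi(\phi)$. Conversely, a cap of $\Psi(\phi)$ at this end is disjoint from all new caps, by Lemma \ref{lem-caps}. Its loops are therefore segments of $\phi$, and it is a cap of $\phi$.
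\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mixing}]
For $x\in X$, define a family $\Theta(x)$ by replacing every cap $L(w)$ or $R(w)$ of $x$ by the path $w$, joined to the remaining part of the long segment. This is well defined by Lemma \ref{lem-caps}. The core of a modified segment is that remaining part, and its completion is the original segment. Hence $\Theta(x)\in\cF_{\ad}$ and $\Psi(\Theta(x))=x$.

Every cap of $x$ comes from an open end of $\Theta(x)$. By Lemma \ref{lem-new}, a cap of $\Theta(x)$ would be a cap of $x$ coming from a closed end. So $\Theta(x)\in\cF_0$. If $\phi\in\cF_0$, then the same lemma shows that $\Psi(\phi)$ has only the new caps, and hence $\Theta(\Psi(\phi))=\phi$.

Thus $\Psi:\cF_0\to X$ is a continuous equivariant bijection between compact spaces. It carries the meet operation of Lemma \ref{lem-F0} to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sft}]
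The space $X$ is the disjoint union of clopen sets $X_0,\dots,X_{d-1}$ which are permuted cyclically by $\sigma$, and $(X_0,\sigma^d)$ is conjugate to a mixing shift of finite type \cite[\S 4.5]{LiMa}. If $\sigma^d$ has a fixed point, then it has one in $X_0$. By Propositions \ref{prop-mixing} and \ref{prop-meet}, $X_0$ then has a $\sigma^d$-invariant regular basis. The translates of its members form an invariant regular basis for $X$.

Conversely, let $\wedge$ be an invariant meet operation on $X^+$. The set
$$\{(x,y)\in X_0\times X_0:x\wedge y\in X_0\}$$
is clopen, is invariant under $\sigma^d\times\sigma^d$ and contains the diagonal. Since $(X_0,\sigma^d)$ is mixing, $X_0\times X_0$ is topologically transitive, and so this set is all of $X_0\times X_0$. Hence $X_0$ is closed under $\wedge$ and has a least element. That element is fixed by $\sigma^d$.
\end{proof}

\begin{example}
The shift of proper $3$-colourings of $\ZZ$ is mixing and has dense periodic points, but it has no fixed point. So it is not regular. If two neighbours are allowed to share one particular colour, a fixed point appears and the shift becomes regular.
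\end{example}

There is no effective analogue of Theorem \ref{thm-sft} for arbitrary shifts of finite type in two dimensions.

\begin{corollary}\label{cor-undecidable}
No algorithm decides, from a finite list of forbidden patterns, whether a non-empty $\ZZ^2$-shift of finite type is regular.
\end{corollary}

\begin{proof}
By Berger's theorem \cite{Ber}, emptiness of $\ZZ^2$-shifts of finite type is undecidable, and there is a non-empty such shift $T$ without finite orbits. Given a shift of finite type $W$, we can compute forbidden patterns for the disjoint union of $W\times T$ and a fixed point. If $W$ is empty, this system is a point and is regular. Otherwise $W\times T$ is a non-empty invariant compact open subset without finite orbits, and the system is not regular by Lemma \ref{lem-orbit}.
\end{proof}

\end{document}
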